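# Global solvability of the nonlinear Riemann–Hilbert problem associated with the Doubrov–Ferapontov modified heavenly hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Riemann–Hilbert problem of the modified heavenly equation has been used under the assumption that it is uniquely solvable. We remove this assumption for localized spectral data of arbitrary size with a strictly subharmonic generating function. The problem has a smooth solution for all times of the hierarchy, obtained by minimization over the Hardy space. The minimum gives a global function which solves the equation almost everywhere and is smooth on an open dense set. We also find the exact threshold for uniqueness and global smoothness, which is a weighted distance from the data to $H^\infty$.

## 1. Introduction

Dispersionless integrable systems arise as commutation conditions of vector fields depending on a spectral parameter, and they exist in any number of dimensions [1]. Their commuting flows form hierarchies. In four dimensions, Takasaki constructed the hyper-Kähler hierarchy [2], and Bogdanov and Konopelchenko developed the hierarchy of Plebański's second heavenly equation [3].

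This paper concerns the modified heavenly equation
$$u_{zt}+u_{zx}u_{xy}-u_{yz}u_{xx}=0,\tag{1}$$
one of the normal forms found by Doubrov and Ferapontov [4]. Its Lax pair is
$$T=\partial_t+(u_{xy}-\lambda)\partial_x-u_{xx}\partial_y,\qquad Z=\lambda\partial_z-u_{yz}\partial_x+u_{zx}\partial_y.\tag{2}$$
Yi, Sun, Tian and Xu [5] introduce the formal series
$$\phi_1=-y+\sum_{j\ge2}z_j\lambda^{j-1}+\sum_{k\ge1}g_k\lambda^{-k},\qquad \phi_2=x+\sum_{n\ge1}t_n\lambda^n+\sum_{m\ge1}f_m\lambda^{-m},\tag{3}$$
with $t_1=t$ and $z_1=z$. They define the modified heavenly hierarchy by
$$(\Phi_1\wedge\Phi_2)_-=0,\qquad \Phi_i=\phi_{i,x}dx+\phi_{i,y}dy+\sum_{n\ge1}\phi_{i,t_n}dt_n+\lambda\sum_{j\ge1}\phi_{i,z_j}dz_j,\tag{4}$$
where $(\cdot)_-$ keeps the negative powers of $\lambda$.

In the Manakov–Santini method [6, 7], the eigenfunctions are recovered from a nonlinear Riemann–Hilbert problem on the real line. Both [7], for the second heavenly equation, and [5], for (1), assume that this problem and its linearization are uniquely solvable. Moreover, neither the data nor the normalization in [5] contains $z$, so the resulting solutions have $u_{xz}=u_{yz}=0$. Rigorous existence results are known for small data. They were obtained by Grinevich, Santini and Wu for the Pavlov equation [8], and by LeBrun and Mason for the holomorphic discs of self-dual conformal structures [9]. Mason treats the vacuum case in [10].

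We restore the variable $z$ by a pole at $\lambda=0$ and describe the data by a generating function $|w|^2+h(w,\lambda)$, strictly subharmonic in $w$. No smallness is assumed. The problem then has a smooth solution for all times (Theorem 3.1). The function
$$u=xz+\frac1{4\pi}\min_{\psi\in H^2}\int_{\mathbb R}\Big(|\psi|^2+h(\zeta+\psi,\lambda)\Big)d\lambda,\tag{5}$$
where $\zeta(\lambda)$ is linear in the times, solves (1) almost everywhere in $\mathbb R^4$ (Theorem 4.1). The assumption made in [5, 7] is governed by the number
$$\kappa(h)=\inf_{c\in H^\infty}\ \operatorname*{ess\,sup}_{\lambda\in\mathbb R}\ \sup_{w\in\mathbb C}\frac{|h_{ww}(w,\lambda)-c(\lambda)|}{1+h_{w\bar w}(w,\lambda)}.\tag{6}$$
If $\kappa<1$, the assumption holds for all times and $u$ is smooth. If $\kappa>1$, it fails for some times and $u$ has singularities (Theorem 5.1). The same results hold for the second heavenly equation.

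Several ingredients have earlier sources. Heavenly potentials appear as critical values of twistor actions in the work of Adamo, Mason and Sharma [11]; see also [10]. Our boundary condition is the one used by Semmes [12] and Donaldson [13] for the complex Monge–Ampère equation, and the convex case is modelled on Lempert's extremal discs [14]. In that theory Hu [15] uses convexity modulo a constant quadratic form as a sufficient condition for non-degeneracy. For a single quadratic form, our criterion is the weighted Nehari theorem of Cotlar and Sadosky [16]. What we add is the existence and smoothness of minimizers without convexity, the global solution (5), and the necessity of the criterion for the nonlinear problem.

We do not decide the borderline case $\kappa=1$, and we do not treat the Cauchy problem. Nor do we claim that (5) is a distributional solution across its singular set.

In section 2, we formulate the Riemann–Hilbert problem and derive the hierarchy from it. In section 3, we construct its solutions. In section 4, we study the function (5). In section 5, we establish the threshold and give examples.

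## 2. The nonlinear Riemann–Hilbert problem associated with the hierarchy

Let $H^p$ be the Hardy spaces of the upper half-plane. Let $P_+$ be the orthogonal projection of $L^2(\mathbb R)$ onto $H^2$, and $P_-=1-P_+$. We write $\|\cdot\|$ for the $L^2$ norm and $W^m$, $\|\cdot\|_m$ for the Sobolev space $W^{m,2}(\mathbb R)$ and its norm. We use three standard facts [17]:

- $\int g\,d\lambda=0$ for every $g\in H^1$.
- The annihilator of $H^1$ in $L^\infty$ is $H^\infty$.
- Every $g\in H^1$ equals $Bv^2$ with $B$ inner and $v\in H^2$.

Only finitely many times are non-zero. Continuity and smoothness refer to an arbitrary finite set of times, the others being fixed. Put
$$\nu_1=-y+\frac z\lambda+\sum_{j\ge2}z_j\lambda^{j-1},\qquad \nu_2=x+\sum_{n\ge1}t_n\lambda^n,\qquad \zeta=\nu_1+i\nu_2.\tag{7}$$
Every complex polynomial occurs as $\zeta$, with $z=0$.

**Definition 2.1.** A real function $h\in C^\infty(\mathbb C\times\mathbb R)$ is *admissible* if

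1. it vanishes for $\lambda$ outside a compact set $I\subset\mathbb R\setminus\{0\}$;
2. it tends to zero with all its derivatives as $|w|\to\infty$, uniformly in $\lambda$;
3. $1+h_{w\bar w}>0$.

From now on $h$ is admissible, and we fix $\delta\in(0,1]$ with $1+h_{w\bar w}\ge\delta$.

**Definition 2.2.** The *Riemann–Hilbert problem* is to find $\phi^+_1,\phi_2^+$ with $\phi_j^+-\nu_j\in H^2$ such that $w=\phi_1^++i\phi_2^+$ and $\tilde w=\phi_1^+-i\phi_2^+$ satisfy
$$\tilde w=\bar w+h_w(w,\lambda),\qquad \lambda\in\mathbb R.\tag{8}$$
In the lower half-plane we put $\phi^-(\lambda)=\overline{\phi^+(\bar\lambda)}$.

This is the generating function form of the problem $\phi^+=\mathcal R(\phi^-,\lambda)$ of [5, 7]. Indeed, real solutions of that problem take values in the surface $\{\phi=\mathcal R(\bar\phi,\lambda)\}$. By the reality and heavenly constraints, this surface is totally real and $d\phi_1\wedge d\phi_2$ is real on it. Suppose that it is a graph over the $w$-plane. Since $d\tilde w\wedge dw=2i\,d\phi_1\wedge d\phi_2$, the form $\operatorname{Re}(\tilde w\,dw)$ is closed on it. Hence $\tilde w=G_w$ for a real function $G=|w|^2+h$, and total reality means $G_{w\bar w}\ne0$. Thus the third condition of Definition 2.1 is automatic for localized data of this graph type.

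Write $w=\zeta+\psi$, $\tilde w=\bar\zeta+\tilde\psi$ and $\rho=h_w(\zeta+\psi,\lambda)$. Then (8) reads $\tilde\psi=\bar\psi+\rho$. The problem is therefore to find $\psi\in H^2$ with
$$\bar\psi+\rho\in H^2,\qquad\text{equivalently}\qquad \psi+P_+\bar\rho=0.\tag{9}$$
This is the Euler–Lagrange equation on $H^2$ of
$$E(\psi;\zeta)=\int_{\mathbb R}\Big(|\psi|^2+h(\zeta+\psi,\lambda)\Big)d\lambda .\tag{10}$$
We put $F(\zeta)=\inf_{\psi\in H^2}E(\psi;\zeta)$, so that (5) is $u=xz+F/4\pi$.

On the real line, $\operatorname{Im}\phi_1^+=\frac12\operatorname{Im}\rho$ and $\operatorname{Im}\phi_2^+=\frac12\operatorname{Re}\rho$. In both half-planes we obtain
$$\phi_1=\nu_1+\frac1{2\pi}\int_I\frac{\operatorname{Im}\rho(\mu)}{\mu-\lambda}d\mu,\qquad \phi_2=\nu_2+\frac1{2\pi}\int_I\frac{\operatorname{Re}\rho(\mu)}{\mu-\lambda}d\mu.\tag{11}$$
These functions have convergent expansions (3) at infinity, and $\phi_2$ is holomorphic at $\lambda=0$.

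**Proposition 2.1.** *Let $\psi\in H^2\cap W^1$ be a solution of (9) depending smoothly on the times in an open set, and put $u=xz+E(\psi;\zeta)/4\pi$. Then*
$$g_1=u_x,\quad f_1=u_y,\quad g_{n+1}=u_{t_n}\ (n\ge1),\quad f_j=-u_{z_j}\ (j\ge2),\quad \phi_2|_{\lambda=0}=u_z.\tag{12}$$
*The functions $\phi_1,\phi_2$ solve the hierarchy (4) and are annihilated by $T$ and $Z$. The function $u$ solves (1) and the second heavenly equation*
$$u_{xz_2}+u_{yt}=u_{xx}u_{yy}-u_{xy}^2.\tag{13}$$

*Proof.* Since $\psi$ is a critical point, $\partial_sE=2\operatorname{Re}\int\rho\,\zeta_s\,d\lambda$ for every time $s$. For $s=x,y,t_n,z_j\ (j\geq2),z$ we have $\zeta_s=i,-1,i\lambda^n,\lambda^{j-1},\lambda^{-1}$ respectively. Comparison with (11) gives (12).

Let $\Omega=d\phi_1\wedge d\phi_2$, where $d$ acts on the times. By (8),
$$2i\,\Omega^+=d\tilde w\wedge dw=(1+h_{w\bar w})\,d\bar w\wedge dw$$
on the real line. So $\Omega^+$ is real there and equals $\Omega^-$. Both forms are continuous up to $I$, hence $\Omega$ is holomorphic in $\mathbb C\setminus\{0\}$. By (11) and (12),
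$$\Omega=(\text{a polynomial in }\lambda)+\lambda^{-1}dz\wedge du_z.\tag{14}$$
The form $\Phi_1\wedge\Phi_2$ is obtained from $\Omega$ by replacing each $dz_j$, $j\ge1$, by $\lambda\,dz_j$. This proves (4).

Comparing (14) with the expansions at infinity, we find
$$\Omega(\partial_x,\partial_y)=1,\qquad \Omega(\partial_z,\partial_x)=u_{zx}/\lambda,\qquad \Omega(\partial_z,\partial_y)=u_{zy}/\lambda,$$
$$\Omega(\partial_t,\partial_x)=-u_{xx},\qquad \Omega(\partial_t,\partial_y)=\lambda-u_{xy}.$$
Cramer's rule gives $\phi_s=\Omega(\partial_s,\partial_y)\phi_x-\Omega(\partial_s,\partial_x)\phi_y$, that is, $T\phi=Z\phi=0$. The coefficients of $\lambda^{-2}$ in $\Omega(\partial_z,\partial_x)$ and $\Omega(\partial_x,\partial_y)$ vanish, so
$$g_{2,z}+g_{1,z}f_{1,x}-g_{1,x}f_{1,z}=0,\qquad f_{2,x}-g_{2,y}+g_{1,x}f_{1,y}-g_{1,y}f_{1,x}=0.$$
By (12), these are (1) and (13). ∎

## 3. Existence and smoothness of the eigenfunctions

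It is convenient to absorb the times into the data. Consider smooth real functions $\eta(w,\lambda)$ which vanish for $\lambda\notin I$ and satisfy $1+\eta_{w\bar w}\ge\delta$. A family of them is *bounded* if the functions and each of their derivatives are uniformly bounded. We write $\eta_n\to\eta$ for locally uniform convergence, with all derivatives, within a bounded family.

The function $\eta=h(\zeta(\lambda)+w,\lambda)$ depends continuously on the times in this sense. It tends to $0$ as $|(x,y)|\to\infty$ with the other times fixed. We put
$$E_\eta(\psi)=\int\big(|\psi|^2+\eta(\psi,\lambda)\big)d\lambda,\qquad \rho=\eta_w(\psi,\lambda).$$
Constants below are uniform over bounded families.

The functional $E_\eta$ need not be convex. Subharmonicity will play the role that strict quasiconvexity plays in the regularity theory of Evans [18]. For $v\in H^2$, let $v_\varepsilon(\lambda)=v(\lambda+i\varepsilon)$. This is the convolution of $v$ with the Poisson kernel $\mathcal P_\varepsilon$.

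**Lemma 3.1.** *Let $\psi_0\in H^2$ belong to every $W^m$. There is a constant $C$, depending on $\psi_0$, such that for all $v\in H^2$ and $0<\varepsilon\le1$,*
$$E_\eta(\psi_0+v_\varepsilon)\le E_\eta(\psi_0+v)-\delta\big(\|v\|^2-\|v_\varepsilon\|^2\big)+C\varepsilon\|v\|.\tag{15}$$

*Proof.* Put $\tilde\eta(w,\lambda)=\eta(\psi_0(\lambda)+w,\lambda)$. Then
$$E_\eta(\psi_0+v)=\|\psi_0\|^2+2\operatorname{Re}\langle v,\psi_0\rangle+E_{\tilde\eta}(v).$$
The linear term is controlled by $|\langle v_\varepsilon-v,\psi_0\rangle|=|\langle v,(\psi_0)_\varepsilon-\psi_0\rangle|\le\varepsilon\|\psi_0'\|\|v\|$.

For fixed $\mu$, the function $S_\mu(w)=(1-\delta)|w|^2+\tilde\eta(w,\mu)$ is subharmonic and grows at most quadratically. Hence
$$S_\mu(v(\mu+i\varepsilon))\le\int\mathcal P_\varepsilon(\mu-\lambda)S_\mu(v(\lambda))\,d\lambda .$$
(Apply the maximum principle with the bounded function $v_\sigma$ in place of $v$, and let $\sigma\to0$.) Integration in $\mu$ gives
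$$E_{\tilde\eta}(v_\varepsilon)\le E_{\tilde\eta}(v)-\delta\big(\|v\|^2-\|v_\varepsilon\|^2\big)+\int r_\varepsilon(v(\lambda),\lambda)\,d\lambda,$$
where $r_\varepsilon=\mathcal P_\varepsilon*\tilde\eta-\tilde\eta$, the convolution being in the second variable.

We have $\int r_\varepsilon(0,\lambda)d\lambda=0$ and $|\nabla_wr_\varepsilon|\le C\varepsilon/(1+\lambda^2)$. For bounded $\lambda$, this bound follows by taking second differences and using $\int\mathcal P_\varepsilon(s)\min(s^2,1)ds\le C\varepsilon$. For large $\lambda$, it follows from the support of $\tilde\eta$. So the last integral is at most $C\varepsilon\|v\|$. ∎

Lemma 3.1 has two consequences.

First, *$E_\eta$ is weakly lower semicontinuous on $H^2$.* If $\psi_n\rightharpoonup\psi$, then $(\psi_n)_\varepsilon\to\psi_\varepsilon$ weakly and pointwise. So (15) with $\psi_0=0$ gives
$$E_\eta(\psi_\varepsilon)\le\liminf E_\eta((\psi_n)_\varepsilon)\le\liminf E_\eta(\psi_n)+C\varepsilon,$$
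and we let $\varepsilon\to0$. Since $E_\eta(\psi)\ge\|\psi\|^2-|I|\sup|\eta|$, minimizers exist. They solve (9) and satisfy $\|\psi\|^2\le2|I|\sup|\eta|$.

Second, if $\psi_0+v$ is a minimizer, then (15) gives $\delta\int_0^\infty(1-e^{-2\varepsilon\xi})|\hat v|^2d\xi\le C\varepsilon\|v\|$. By Fatou's lemma,
$$\int_0^\infty\xi\,|\hat v(\xi)|^2d\xi\le C\|v\|.\tag{16}$$

To gain more derivatives we use two estimates for Hankel operators. Let $b\in W^m\cap L^\infty$, $m\ge\frac12$, and $v\in H^2$. In Fourier variables, $v\mapsto P_-(bv)$ has kernel $\hat b(-\xi-\xi')$, $\xi,\xi'>0$, up to a constant factor. It is therefore a Hilbert–Schmidt operator, and the Cauchy–Schwarz inequality gives
$$\|P_-(bv)\|_{m-1/2}\le C\|b\|_m\|v\|,\tag{17}$$
$$\Big|\int bv^2d\lambda\Big|\le C\Big(\int_{|\xi|\ge N}|\xi||\hat b|^2d\xi\Big)^{1/2}\|v\|^2\qquad\text{if }\operatorname{supp}\hat v\subset[N,\infty),\ N\geq0.\tag{18}$$

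**Lemma 3.2.** *Let $\eta_n\to\eta$, and let $\psi_n$ be solutions of (9) for $\eta_n$ which converge to $\psi$ in $W^{1/2}$. Then, for large $n$, the $\psi_n$ are bounded in every $W^m$.*

*Proof.* Let $D=\psi_n(\cdot+s)-\psi_n$. By (9), the function $\bar D+\rho_n(\cdot+s)-\rho_n$ lies in $H^2$, so its product with $D$ has integral zero. Taylor's formula gives
$$\delta\|D\|^2\le\Big|\int b_{n,s}D^2d\lambda\Big|+C|s|\|D\|,\qquad b_{n,s}=\int_0^1(\eta_n)_{ww}(\psi_n+\sigma D,\lambda)\,d\sigma .$$

We claim that $b_{n,s}\to\eta_{ww}(\psi,\lambda)$ in $W^{1/2}$ as $n\to\infty$ and $s\to0$. Convergence in $L^2$ is clear. The $W^{1/2}$ seminorm of a function $b$ is a multiple of the $L^2(\mathbb R^2)$ norm of its divided difference $(b(\lambda)-b(\mu))/(\lambda-\mu)$. The divided differences of $b_{n,s}$ converge locally in measure. Up to a constant, they are dominated by the moduli of those of $\psi_n$ and $\psi_n(\cdot+s)$, which converge in $L^2(\mathbb R^2)$, plus the fixed square integrable function
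$$\min(1,|\lambda-\mu|^{-1})\big(1_I(\lambda)+1_I(\mu)\big).$$
The generalized dominated convergence theorem proves the claim.

Consequently there is an $N$ for which the factor in front of $\|v\|^2$ in (18), with $b=b_{n,s}$, is at most $\delta/2$ for all large $n$ and small $s$. The part of $D$ with frequencies below $N$ has norm at most $N|s|\|\psi_n\|$. Therefore
$$\Big|\int b_{n,s}D^2d\lambda\Big|\le\tfrac\delta2\|D\|^2+C|s|\|D\|.$$
It follows that $\|D\|\le C|s|$, so $\psi_n$ is bounded in $W^1$.

We now differentiate (9) in $\lambda$ and drop the index $n$. The function $v=\psi'\in H^2$ satisfies $a\bar v+bv+r\in H^2$, where $a=1+\eta_{w\bar w}$, $b=\eta_{ww}$ and $r=\eta_{w\lambda}$ are evaluated at $(\psi,\lambda)$. Applying $P_-$, we get
$$a\bar v=\overline{P_-((a-1)v)}-P_-(bv)-P_-r.\tag{19}$$
Suppose $\psi\in W^m$ with $m\ge1$. By the usual composition estimate, $a-1$, $a^{-1}-1$, $b$ and $r$ lie in $W^m$. Then (17) and (19) give $v\in W^{m-1/2}$, so $\psi\in W^{m+1/2}$, with uniform bounds. Induction completes the proof. ∎

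**Lemma 3.3.** *Every minimizer of $E_\eta$ lies in all the spaces $W^m$. If $\eta_n\to\eta$ and $\psi_n$ minimizes $E_{\eta_n}$, then a subsequence of $\psi_n$ converges in $W^1$ to a minimizer of $E_\eta$.*

*Proof.* By (16) with $\psi_0=0$, a minimizer lies in $W^{1/2}$. Lemma 3.2 for a constant sequence gives the first assertion.

By the same estimate, the $\psi_n$ are bounded in $W^{1/2}$, so a subsequence converges in $L^2(I)$. Then $\rho_n$ converges in $L^2(\mathbb R)$, and so does $\psi_n=-P_+\bar\rho_n$. Passing to the limit in $E_{\eta_n}(\psi_n)\le E_{\eta_n}(v)$ shows that the limit $\psi$ minimizes $E_\eta$. In particular, $\psi$ lies in every $W^m$.

We can therefore apply (16) with $\psi_0=\psi$ and $v=\psi_n-\psi$, which gives convergence in $W^{1/2}$. Lemma 3.2 gives a bound in $W^2$, and interpolation gives convergence in $W^1$. ∎

Taking $\eta=h(\zeta+w,\lambda)$, we have proved the following theorem.

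**Theorem 3.1.** *For every admissible $h$ and all values of the times, $E(\cdot\,;\zeta)$ attains its minimum on $H^2$. Every minimizer gives a solution of the Riemann–Hilbert problem for which $\phi^\pm-\nu$ is smooth up to the real line.*

## 4. The global solution of the modified heavenly equation

Let $\psi$ be a minimizer, and evaluate $a=1+h_{w\bar w}$ and $b=h_{ww}$ at $(\zeta+\psi,\lambda)$. The linearization of (9) is the real-linear operator $\mathcal Lv=P_+(av+\bar b\bar v)$ on $H^2$. Its quadratic form is
$$Q(v)=\int\big(a|v|^2+\operatorname{Re}(bv^2)\big)d\lambda.\tag{20}$$
Its kernel $\mathcal N=\{v\in H^2:a\bar v+bv\in H^2\}$ is the solution space of the homogeneous linearized Riemann–Hilbert problem. We call $\psi$ *non-degenerate* if $\mathcal N=0$.

The operator $\mathcal L$ is the sum of a positive invertible operator and a compact one. So $\mathcal N$ is finite dimensional, and $\mathcal L$ is invertible on $H^2$ when $\mathcal N=0$. It is then also invertible on $H^2\cap W^1$, by (17) and (19) with $r=-\overline{\mathcal Lv}$. By the implicit function theorem in $H^2\cap W^1$, a non-degenerate minimizer lies on a locally unique smooth branch of non-degenerate solutions of (9).

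The next lemma shows that degeneracy is always detected by the variables $x$ and $y$.

**Lemma 4.1.** *If a minimizer at $\zeta$ is degenerate, then for some $\gamma\in\mathbb C$,*
$$\lim_{\varepsilon\to0}\varepsilon^{-2}\big(F(\zeta+\varepsilon\gamma)+F(\zeta-\varepsilon\gamma)-2F(\zeta)\big)=-\infty .$$

*Proof.* For $v\in\mathcal N$ put $\dot\rho(v)=(a-1)\bar v+bv$. This function is supported in $I$, and $\bar v=-P_-\dot\rho(v)$. If $\int\dot\rho(v)d\lambda=0$, then $P_-(\lambda\dot\rho)=\lambda P_-\dot\rho$, and hence $\lambda v\in\mathcal N$. A non-zero finite dimensional subspace of $L^2$ cannot be invariant under multiplication by $\lambda$. So there are $v\in\mathcal N$ and $\gamma\in\mathbb C$ with $\operatorname{Re}\big(\gamma\int\dot\rho(v)d\lambda\big)<0$.

For $M>0$ let $\varphi(\varepsilon)=E(\psi+\varepsilon Mv;\zeta+\varepsilon\gamma)$. Then $F(\zeta+\varepsilon\gamma)\le\varphi(\varepsilon)$, with equality at $\varepsilon=0$. So the upper limit of the quotient is at most $\varphi''(0)$. On the other hand,
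$$\tfrac12\varphi''(0)=M^2Q(v)+2M\operatorname{Re}\Big(\gamma\int\dot\rho(v)d\lambda\Big)+C_\gamma,$$
where $C_\gamma$ does not depend on $M$. Since $Q(v)=0$, the result follows as $M\to\infty$. ∎

Call a value of the times *regular* if all its minimizers are non-degenerate. By Lemma 3.3 and local uniqueness, a regular value has finitely many minimizers $\psi_1,\dots,\psi_J$. For the same reason, every minimizer at nearby times lies on one of their branches. Hence regular values form an open set, and locally
$$F=\min(F_1,\dots,F_J),\tag{21}$$
where $F_i$ is the value of $E$ on the $i$-th branch and is smooth.

**Theorem 4.1.** *Let $h$ be admissible, and fix the higher times. The function (5) is locally Lipschitz and semiconcave on $\mathbb R^4$. On an open set of full measure, it is locally the minimum of finitely many smooth solutions of (1), each of which comes from a solution of the hierarchy (4). In particular, $u$ satisfies (1) almost everywhere, in the sense of second order Taylor expansions, and is a smooth solution on an open dense set.*

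*Proof.* The first and second derivatives of $E(\psi;\zeta)$ with respect to $x,y,z,t$ are bounded uniformly in $\psi$. So $F$ is Lipschitz and semiconcave. By Alexandrov's theorem, it has a second order Taylor expansion at almost every point. Adding a constant to $\zeta$ is a translation in $(x,y)$, so all these points are regular by Lemma 4.1.

Now (21) and Proposition 2.1 give the local representation $u=\min u_i$ with $u_i=xz+F_i/4\pi$. At almost every point of the closed set $\{u=u_i\}$, the expansions of $u$ and $u_i$ agree, so (1) holds there. Finitely many such closed sets cover the neighbourhood, and therefore the union of their interiors is dense in it. ∎

The same proof applies to equation (13) in the variables $x,y,t,z_2$.

## 5. The threshold for unique solvability

In this section $a=1+h_{w\bar w}$ and $b=h_{ww}$ are regarded as functions of $(w,\lambda)$. We write $Q_w$ for the form (20) along a measurable curve $w(\lambda)$.

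The inequality $|b-c|\le a$ says that $|w|^2+h-\operatorname{Re}(cw^2)$ is convex in $w$. For $c\in H^\infty$, the subtracted term integrates to zero on $H^2$. The next two propositions show that this is the only way in which uniqueness can hold for all times. The first adapts a fixed point argument from the theory of Chebyshev sets [19].

**Proposition 5.1.** *Suppose that the minimizer is unique for all values of the times. Then $Q_w(v)\ge0$ for every measurable curve $w$ and every $v\in H^2$.*

*Proof.* We first show that $K(w)=\int(|w|^2+h(w,\lambda))d\lambda$ is convex on $H^2$. Formula (10) makes sense for any $\zeta\in L^2(I)$, and
$$|E(\psi;\zeta)-E(\psi;\zeta')|\le C\|\zeta-\zeta'\|_{L^2(I)}$$
uniformly in $\psi$. For $\zeta,w\in H^2$ we have
$$E(w-\zeta;\zeta)=K(w)-2\operatorname{Re}\langle w,\zeta\rangle+\|\zeta\|^2.$$

Fix $w_1,w_2\in H^2$ with midpoint $w_0$. Let $V\subset H^2$ be a finite dimensional subspace containing $w_0$, with orthogonal projection $\Pi$. Given $\varepsilon>0$, choose a linear map $A$ from $V$ to the polynomials such that $\|A\zeta-\zeta\|_{L^2(I)}\le\varepsilon\|\zeta\|$.

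Let $\psi[\zeta]$ be the minimizer of $E(\cdot\,;A\zeta)$. By uniqueness and Lemma 3.3, it depends continuously on $\zeta\in V$. It satisfies $\|\psi[\zeta]\|\le R$, where $R^2=2|I|\sup|h|$. By Brouwer's theorem, the map $\zeta\mapsto w_0-\Pi\psi[\zeta]$ has a fixed point $\zeta$ with $\|\zeta-w_0\|\le R$. The function $w=\zeta+\psi[\zeta]$ then satisfies $\Pi w=w_0$ and $\|w-w_0\|\le R$.

Minimality gives
$$E(w-\zeta;\zeta)\le E(w_j-\zeta;\zeta)+C\varepsilon,\qquad j=1,2,$$
with $C$ independent of $V$. We average these inequalities and use $\langle w,\zeta\rangle=\langle w_0,\zeta\rangle$ to get
$$K(w)\le\tfrac12\big(K(w_1)+K(w_2)\big)+C\varepsilon.$$
Let $V$ increase to a dense subspace and let $\varepsilon\to0$. Then $w\rightharpoonup w_0$, and weak lower semicontinuity gives $K(w_0)\le\frac12(K(w_1)+K(w_2))$.

Thus $K$ is convex, and its second derivative gives $Q_w(v)\ge0$ for $w,v\in H^2$. The restrictions of $H^2$ functions are dense in $L^2(I)$, because a non-zero element of $\overline{H^2}$ cannot have compact support. So every measurable curve is an almost everywhere limit on $I$ of elements of $H^2$. Since $a$ and $b$ are bounded and continuous, and do not depend on $w$ outside $I$, the inequality passes to the limit. ∎

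The weighted Nehari theorem [16] provides a function $c$ for each curve $w$ separately. We need one function for all curves. To obtain it we use Edgar's iterative construction of the subharmonic envelope [20].

**Proposition 5.2.** *Suppose that $Q_w(v)\ge0$ for every measurable curve $w$ and every $v\in H^2$. Then there is $c\in H^\infty$ with $|b(w,\lambda)-c(\lambda)|\le a(w,\lambda)$ for almost every $\lambda$ and all $w$. In particular, $\kappa(h)\le1$.*

*Proof.* Put
$$p(\lambda,q)=\inf_{w\in\mathbb C}\big(a(w,\lambda)|q|+\operatorname{Re}(b(w,\lambda)q)\big),\qquad q\in\mathbb C.$$
This function is measurable in $\lambda$. In $q$ it is positively homogeneous of degree one and Lipschitz, with constant $L=\sup(a+|b|)$. Choosing almost optimal values $w(\lambda)$ from a countable dense set, we obtain $\int p(\lambda,v^2)d\lambda\ge0$ for $v\in H^2$.

Let $g=Bv^2\in H^1$ with $B$ inner. The functions $\pm(1\pm B)^2v^2$ are squares of elements of $H^2$, and on the real line they equal $|1\pm B|^2g$. Since $|1+B|^2+|1-B|^2=4$, homogeneity gives
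$$\int p(\lambda,g(\lambda))\,d\lambda\ge0\qquad\text{for all }g\in H^1.\tag{22}$$

Next define
$$p^\flat(\lambda,q)=\inf_{\beta\in\mathbb C}\frac1{2\pi}\int_0^{2\pi}p(\lambda,q+\beta e^{i\theta})\,d\theta\ \le\ p(\lambda,q).$$
We claim that $p^\flat$ inherits all the above properties. Suppose that $\beta\in L^1(\mathbb R)$ has a compactly supported Fourier transform. Then $g+e^{i\theta}e^{iN\lambda}\beta\in H^1$ for large $N$ and all $\theta$. We insert this function in (22) and integrate in $\theta$, which removes the factor $e^{iN\lambda}$. By density,
$$\int_{\mathbb R}\int_0^{2\pi}p\big(\lambda,g(\lambda)+\beta(\lambda)e^{i\theta}\big)\,d\theta\,d\lambda\ge0\qquad\text{for all }g\in H^1,\ \beta\in L^1.\tag{23}$$

Taking $g=0$ shows that $p^\flat(\lambda,0)=0$ almost everywhere. So $p^\flat$ is finite, homogeneous and $L$-Lipschitz in $q$. Now fix a dense sequence in $\mathbb C$ starting with $0$. In (23), let $\beta(\lambda)$ be the best of its first $n$ terms for $|\lambda|\le n$, and $0$ elsewhere. As $n\to\infty$, dominated convergence gives (22) for $p^\flat$. This proves the claim.

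The iterates $p,p^\flat,p^{\flat\flat},\dots$ decrease to a homogeneous $L$-Lipschitz function $p_\infty\le p$. It satisfies (22) and the sub-mean value inequality in $q$, so it is subharmonic in $q$. A subharmonic function $r\varphi(\theta)$ satisfies $\varphi+\varphi''\ge0$ in the sense of distributions, and is therefore convex.

Thus $g\mapsto\int p_\infty(\lambda,g)d\lambda$ is a continuous sublinear functional on $L^1(\mathbb R;\mathbb C)$ which is non-negative on $H^1$. By the Hahn–Banach theorem, it dominates a functional $\operatorname{Re}\int cg\,d\lambda$, with $c\in L^\infty$, which vanishes on $H^1$. Hence $c\in H^\infty$. Testing on multiples of indicator functions, we obtain
$$\operatorname{Re}(c(\lambda)q)\le p(\lambda,q)\le a(w,\lambda)|q|+\operatorname{Re}(b(w,\lambda)q)$$
for almost every $\lambda$ and all $q,w$. This is the required inequality. ∎

**Theorem 5.1.** *Let $h$ be admissible.*

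1. *If $\kappa(h)<1$, then for all times the Riemann–Hilbert problem has exactly one solution, and its linearization is uniquely solvable. The function (5) is smooth in all the times, and equations (1), (4) and (13) hold everywhere.*
2. *If $\kappa(h)>1$, then for some times the Riemann–Hilbert problem has at least two smooth solutions. Moreover, for some values of the times other than $x$ and $y$, the function (5) is not of class $C^2$ in $(x,y)$.*

*Proof.* Let $D$ be the difference of two solutions of (9) at the same times. As in Lemma 3.2,
$$\int\big(a_*|D|^2+b_*D^2\big)d\lambda=0,\tag{24}$$
where $a_*,b_*$ are the averages of $a,b$ over the segments joining the two solutions.

Suppose that $\kappa<1$. Choose $c\in H^\infty$ and $k<1$ with $|b-c|\le ka$. Since $\int cD^2d\lambda=0$, equation (24) gives $(1-k)\delta\|D\|^2\le0$. In the same way, $Q(v)\ge(1-k)\delta\|v\|^2$. So every value of the times is regular and has one solution. Part 1 follows from (21) and Proposition 2.1.

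Suppose that $\kappa>1$. By Propositions 5.1 and 5.2, some value of the times has several minimizers, and they are smooth by Theorem 3.1. Fix the times other than $x,y$ at this value. Let $\mathcal M\ne\emptyset$ be the set of points $(x,y)$ with several minimizers.

Assume, for a contradiction, that $u$ is $C^2$ in $(x,y)$ for all values of the other times. By Lemma 4.1, every value of the times is regular. Near a regular value with one minimizer the minimizer stays unique, so $\mathcal M$ is closed.

The set $\mathcal M$ is also bounded. Indeed, as $|(x,y)|\to\infty$, the minimizers tend to zero uniformly in $\lambda$, by Lemma 3.3 with limit $\eta=0$. Then $a_*\to1$ and $b_*\to0$ uniformly, and (24) forces uniqueness.

It remains to show that $\mathcal M$ is open, since this contradicts the connectedness of $\mathbb R^2$. Let $\psi_1,\dots,\psi_J$, $J\ge2$, be the minimizers at a point of $\mathcal M$. By (9), the corresponding functions $\rho_i$ are distinct, and they are supported in $I$. So there is a polynomial $e$ for which the numbers $\operatorname{Re}\int\rho_ie\,d\lambda$ are distinct. We label them so that the first is the smallest.

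Consider (21) at $\zeta+se$, as a function of $(x,y,s)$. For $i>1$ we have $\partial_s(F_1-F_i)<0$ near the given point. So $F_1-F_i$ vanishes exactly on a smooth graph $s=s_i(x,y)$ through that point. Put $s_*=\max_{i>1}s_i$.

At $s=s_*(x,y)$ we have $F=F_1=F_i$ for every $i$ with $s_i=s_*$. The non-negative functions $F_1-F$ and $F_i-F$ vanish there and are differentiable in $(x,y)$. Hence $\nabla_{x,y}(F_1-F_i)=0$, which gives $\nabla s_i=0$ for all these $i$. Thus $s_*$ is differentiable with zero gradient everywhere in a neighbourhood, and so $s_*\equiv0$ there. At $s=0$, two distinct branches are therefore minimal for all nearby $(x,y)$. So $\mathcal M$ is open. ∎

For a given profile, Theorem 5.1 leaves at most one amplitude undecided. Indeed, let $0<\vartheta<1$ and $a_{\max}=\sup a$. Replacing $c$ by $\vartheta c$ in (6) gives
$$\kappa(\vartheta h)\le\kappa(h)\,\frac{\vartheta a_{\max}}{\vartheta a_{\max}+1-\vartheta},$$
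so $\kappa(h)\le1$ implies $\kappa(\vartheta h)<1$.

**Example 1.** If $|w|^2+h$ has a positive definite Hessian in $w$, then the choice $c=0$ gives $\kappa<1$. No upper bound on $h$ or on its Hessian is needed. By comparison, solving (9) by direct contraction in $L^2$ requires $\sup(|h_{w\bar w}|+|h_{ww}|)<1$.

**Example 2.** Suppose that $h$ depends only on $|w|$ and $\lambda$. The substitution $w\to iw$ preserves $a$ and changes the sign of $b$. Since $\max(|b-c|,|b+c|)\ge|b|$, the choice $c=0$ is optimal, and $\kappa=\sup|b|/a$.

Take $h=-\alpha\chi(\lambda)e^{-|w|^2}$, where $\alpha>0$ and $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ satisfies $0\le\chi\le1$ and $\max\chi=1$. With $r=|w|^2$,
$$a=1+\alpha\chi(1-r)e^{-r},\qquad |b|=\alpha\chi re^{-r}.$$
The data are admissible exactly when $\alpha<e^2$, and Theorems 3.1 and 4.1 apply in this whole range. The solution of the hierarchy is unique and globally smooth for $\alpha<\frac12e^{3/2}$. For $\frac12e^{3/2}<\alpha<e^2$, uniqueness fails and $u$ is singular at some times.

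**Example 3.** Fixing the higher times amounts to replacing $h$ by $h(w+e(\lambda),\lambda)$ for a polynomial $e$. This function is again admissible and has the same $\kappa$. By Example 2, there are therefore Gaussian spectral data for which the solution (5) of equation (1) itself, with all higher times equal to zero, is not $C^2$.
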